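\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ca}{{\mathfrak a}}
\newcommand{\cb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{A pointwise spectral decomposition of shifted convolution sums
attached to modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of what is known about shifted convolution sums comes from their
spectral decompositions. These usually have a price: either a weight is
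inserted in the sum, as in \cite{BH}, or the expansion converges only in a
restricted half-plane, as in \cite{HH}. Bruggeman and Diamantis \cite{BD}
considered
\begin{equation}\label{defL}
L(n,\chi;s)=\sum_{l\ge1,\,l\ne n}
\frac{a(l)\,\sigma^\chi_{2s-1}(|l-n|)}{l^{v}\,|l-n|^{2s-1}}\bigg|_{v=1},
\qquad \sigma^\chi_{b}(m)=\sum_{d\mid m}\chi(d)d^{b},
\end{equation}
defined by continuation in $v$. Here the $a(l)$ are the coefficients of a
cusp form of weight $2$ for $\Gamma_0(N)$, and $\chi$ is an even primitive
character modulo $N$. They decomposed this sum for $n<0$ and $\re s>2$ after
inserting the weight $1-|(l-n)/n|^{s-x}$. They left open whether
$L(n,\chi;s)$ itself has a pointwise spectral decomposition.

We show that it does, for both signs of $n$ and in the whole $s$-plane, with
a rapidly convergent series (Theorem~\ref{main}). The starting point is that
the sum has no terms with $0<l<1$. A smooth cut-off placed in that gap does
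not change the sum, but it produces a hypergeometric factor which makes the
spectral side converge. This factor depends on $n$, and we prove that some
such dependence is unavoidable.

Moving the cut-off gives bounds uniform in $n$ and $s=\sigma+it$. For
$\sigma\ge\frac12+\epsilon$, away from the poles caused by exceptional
eigenvalues, we obtain
\begin{equation}\label{introbound}
L(n,\chi;s)\ll(|n|+t^2)^{\alpha(\sigma)+\epsilon},\qquad
\alpha(\sigma):=\max\Big(0,\frac{7-8\sigma}{12}\Big)
\end{equation}
(Theorem~\ref{bound}). The exponent is at most $1/4$, and there is no loss
from the Ramanujan conjecture. We also find the asymptotic mean square over
$n$ for every $\sigma>1/2$ (Theorem~\ref{meansq}). In the strip to the left
of the critical line where \cite{BD} has the bound $|n|^{5/2+\epsilon}$, our
exponent is less than $1$ (Corollary~\ref{left}).

The sum \eqref{defL} is essentially a Fourier coefficient of Goldfeld's
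Eisenstein series formed with modular symbols \cite{G}, whose continuation
and functional equation are known \cite{O,P}. For prime $N$, Cowan \cite{C}
expressed these coefficients by a spectral series together with another
infinite shifted convolution sum. For the principal character, bounds on
vertical lines were obtained by Petridis and Risager \cite{PR}. More recently
Diamantis, Friedberg and Str\"omberg \cite{DFS} gave the bound
$|t|^{21/2-10\sigma+\epsilon}$, for prime $N$, fixed $n$ and
$\frac12<\sigma\le1$, and evaluated smoothed sums of Ramanujan sums formed
with modular symbols. We therefore allow every even character and every
level. In their setting we get $|t|^{1/2+\epsilon}$, we show that $1/2$ is
the best possible exponent for the half-plane $\sigma>1/2$
(Proposition~\ref{sharp}), and we remove the smoothing
(Corollary~\ref{sums}).

In Section 2 we express the coefficients through Kloosterman sums, and in
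Section 3 we apply Kuznetsov's formula. The route from Voronoi summation to a
spectral expansion with hypergeometric kernels is that of Motohashi
\cite{Mo}. The use of Weil's bound in Section 2 follows Diamantis, Hoffstein,
K{\i}ral and Lee \cite{DHKL}. Replacing the Ramanujan conjecture by
Kuznetsov's mean value estimate is a familiar device in the additive divisor
problem \cite{Me,T}. In the $t$-aspect, \eqref{introbound} is the analogue of
the Goldfeld--Sarnak bound \cite{GS} for the Kloosterman zeta function.

One would like to have \eqref{introbound} with $\alpha=0$ for all
$\sigma>1/2$, in analogy with the Linnik--Selberg conjecture. We prove this
for $\sigma\ge7/8$, and in mean square over $n$ for all $\sigma>1/2$. We have
not been able to prove it for individual $n$ when $1/2<\sigma<7/8$.

\section{Ramanujan sums formed with modular symbols}

Let $e(x)=e^{2\pi ix}$, let $f(z)=\sum_{l\ge1}a(l)e(lz)$ be a nonzero cusp
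form of weight $2$ for $\Gamma=\Gamma_0(N)$, and put $a(l)=0$ for $l<0$. Let
$\chi$ be any even Dirichlet character modulo $N$, evaluated on the lower
right entry of a matrix. Throughout, $n$ is a nonzero integer and
$$s=\sigma+it,\qquad \nu=s-\tfrac12,\qquad \q=|n|+t^2,\qquad
\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b).$$
Implied constants may depend on $N$, $f$, a small $\epsilon>0$, an
arbitrarily large $A$, and the function $V$ introduced below.

For each cusp $\ca$, of width $N_\ca$, choose
$\tau_\ca\in \mathrm{SL}_2(\mathbb Z)$ with $\tau_\ca\infty=\ca$ and set
$\sigma_\ca=\tau_\ca\operatorname{diag}(N_\ca^{1/2},N_\ca^{-1/2})$. We take
$\tau_\infty=I$ and
$\tau_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The
letters $\ca,\cb,\cc$ range over inequivalent cusps singular for $\chi$;
these include $\infty$ and $0$. The coefficients $a_\ca(m)$ of
$f_\ca=f|_2\sigma_\ca$ satisfy the Ramanujan bound and Wilton's bound:
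\begin{equation}\label{wilton}
a_\ca(m)\ll m^{1/2+\epsilon},\qquad
\sum_{m\le y}a_\ca(m)e(mx)\ll y\log 2y\quad(x\in\mathbb R).
\end{equation}
For rational $x$, the series $L(f,v;x)=\sum a(l)e(lx)l^{-v}$ continues to an
entire function, and $L(f,1;x)=2\pi i\int_{i\infty}^xf(z)dz$ is a modular
symbol. If $\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)
\in\sigma_\ca^{-1}\Gamma$ and $c>0$, then
$f(\frac{-d+iy}c)=-y^{-2}f_\ca(\frac{a+i/y}{c})$. Taking Mellin transforms,
\begin{equation}\label{fe}
L(f,1-v;-\tfrac dc)=-\Big(\frac c{2\pi}\Big)^{2v}
\frac{\Gamma(1+v)}{\Gamma(1-v)}L(f_\ca,1+v;\tfrac ac).
\end{equation}

Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)$ run
over the classes in
$\Gamma_\infty\backslash\sigma_\ca^{-1}\Gamma/\Gamma_\infty$ with a given
$c>0$, and set
\begin{align*}
S_\ca(m,n;c)&=\sum_\gamma\bar\chi(\sigma_\ca\gamma)\,
e\Big(\frac{ma+nd}c\Big),\\
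S^*_\ca(n;c)&=\sum_\gamma\bar\chi(\sigma_\ca\gamma)\,
L(f,1;-\tfrac dc)\,e\Big(\frac{nd}c\Big).
\end{align*}
The moduli have the form $c=N_\ca^{1/2}c_1$ with $c_1\in\mathbb N$.

Let $\bv_\ca$ be the bottom row of $\tau_\ca^{-1}$. Define $\Psi_\ca$ on
$(\mathbb Z/N)^2$ by $\Psi_\ca(\bv_\ca\gamma)=\bar\chi(\gamma)$ for
$\gamma\in\Gamma$, and by $0$ off this orbit. This is well defined because
$\ca$ is singular and primitive vectors congruent modulo $N$ are
$\Gamma(N)$-equivalent. For example,
$\Psi_\infty(v_1,v_2)=\bar\chi(v_2)1_{N\mid v_1}$ and
$\Psi_0(v_1,v_2)=\chi(v_1)$.

\begin{lem}\label{weil}
We have $S_\ca(m,n;c)\ll(m,n,c_1)^{1/2}c^{1/2+\epsilon}$ and
$S_\ca(0,n;c)\ll(n,c_1)$. The series
$\psi_\ca(m,s)=\sum_cc^{-2s}S_\ca(0,m;c)$ satisfy, for
$\sigma\ge\frac12+\epsilon$,
\begin{equation}\label{psi}
\psi_\ca(m,s)\ll|m|^\epsilon\quad(m\ne0),\qquad
\psi_\ca(0,s)\ll(1+|t|)^{1/2}\quad(|s-1|\ge\epsilon).
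\end{equation}
\end{lem}
\begin{proof}
For $\gamma_1\in\mathrm{SL}_2(\mathbb Z)$ let $\Theta$ be
$\bar\chi(\tau_\ca\gamma_1)$ if $\tau_\ca\gamma_1\in\Gamma$, and $0$
otherwise. It depends only on the first column $(a_1,c_1)$ modulo $N$, and
$$S_\ca(m,n;c)=\frac{N_\ca}N
\sum_{\substack{a_1\bmod Nc_1\\(a_1,c_1)=1}}\Theta(a_1,c_1)\,
e\Big(\frac{ma_1}{N_\ca c_1}+\frac{n\bar a_1}{c_1}\Big).$$
Expanding $\Theta(\cdot,c_1)$ in additive characters modulo $N$ gives a
bounded linear combination of classical sums $S(m',n;c_1)$ with
$m'=m/N_\ca+jc_1/N\in\mathbb Z$. Since $(m',c_1)$ divides $Nm$, Weil's bound
gives the first estimate. Similarly,
$$S_\ca(0,n;c)=\frac1N\sum_{\substack{d\bmod Nc_1\\(d,c_1)=1}}
\Psi_\ca(c_1,d)\,e(nd/c_1)$$
is a bounded combination of Ramanujan sums $S(0,n+jc_1/N;c_1)$. This gives
the second estimate, and hence the bound for $\psi_\ca(m,s)$ with $m\neq 0$.
By M\"obius inversion,
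$$\psi_\ca(0,s)=\frac{N_\ca^{-s}}N\sum_{\delta\ge1}
\frac{\mu(\delta)}{\delta^{2s}}\sum_{j\ge1}j^{1-2s}
\sum_{d\bmod N}\Psi_\ca(\delta j,\delta d).$$
The convexity bound for Hurwitz zeta functions now gives the last estimate.
\end{proof}

Call a smooth function $V:[0,\infty)\to\mathbb C$ \emph{admissible} if
$V(0)=1$ and $V$ vanishes on $[y_0,\infty)$ for some $y_0<1$. Let $\tilde V$
be its Mellin transform, and put
$$g(v)=-v\tilde V(-v),\qquad
\tilde w(v)=g(v)\frac{\Gamma(v)}{\Gamma(1-v)}.$$
For $\re v<1$ we have $g(v)=-\int_0^1V'(y)y^{-v}dy$. The function $\tilde w$
decays faster than any power in vertical strips. Its only poles are at
$v=-j$, $j\ge0$; they are simple, with residues $(-1)^jg(-j)/j!^2$. Let $w$
be its inverse Mellin transform along a line $\re v>0$. Shifting that line
shows that $w$ is a Schwartz function on $[0,\infty)$.

\begin{prop}\label{afe}
For every $Y>0$,
$$S^*_\ca(n;c)=\sum_{l\ge1}\frac{a(l)}lV\Big(\frac lY\Big)S_\ca(0,n-l;c)
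-\sum_{m\ge1}\frac{a_\ca(m)}m\,w\Big(\frac{4\pi^2mY}{c^2}\Big)S_\ca(m,n;c).$$
Moreover $L(f,1;-d/c)\ll c^\epsilon$.
\end{prop}
\begin{proof}
In $\frac1{2\pi i}\int_{(1)}\tilde V(v)Y^vL(f,1+v;-d/c)dv$, move the line to
$\re v=-3/4$, replace $v$ by $-v$ and use \eqref{fe}. The result is
$$L(f,1;-\tfrac dc)=\sum_l\frac{a(l)}le\Big(\frac{-ld}c\Big)
V\Big(\frac lY\Big)-\sum_m\frac{a_\ca(m)}me\Big(\frac{ma}c\Big)
w\Big(\frac{4\pi^2mY}{c^2}\Big).$$
Summing over $\gamma$ gives the identity. The bound follows from the case
$Y=1$ by \eqref{wilton} and partial summation.
\end{proof}

\begin{defn}
Put $S^\circ_\ca(n;c)=S^*_\ca(n;c)-\frac{a(n)}nS_\ca(0,0;c)$ and, for
$\sigma>1$,
$$Z_\ca(n,s)=\sum_c\frac{S^*_\ca(n;c)}{c^{2s}},\qquad
Z^\circ_\ca(n,s)=\sum_c\frac{S^\circ_\ca(n;c)}{c^{2s}}
=Z_\ca(n,s)-\frac{a(n)}n\psi_\ca(0,s).$$
\end{defn}

Up to a constant, $\pi^s|n|^{s-1}\Gamma(s)^{-1}Z_\infty(n,s)$ is the $n$-th
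Fourier coefficient of Goldfeld's series. If $\chi$ is not principal, then
$Z_\infty^\circ=Z_\infty$. If $\chi$ is primitive, and $W(\bar\chi)$ is the
Gauss sum of $\bar\chi$, then \cite[Proposition 2.1(ii)]{BD} gives, for
$\sigma>2$,
\begin{equation}\label{LZ}
L(n,\chi;s)=\frac{N^{2s}L(\bar\chi,2s)}{W(\bar\chi)}\,Z_\infty(n,s).
\end{equation}

\begin{prop}\label{short}
For $1\le y\le x$,
$$\sum_{x\le c\le x+y}\frac{|S^\circ_\ca(n;c)|}c
\ll(x|n|)^\epsilon\big(y^{1/2}+yx^{-1/4}\big).$$
In particular, $Z_\ca^\circ(n,s)$ converges absolutely and is
$O(|n|^\epsilon)$ for $\sigma\ge\frac78+\epsilon$.
\end{prop}
\begin{proof}
Use Proposition~\ref{afe} with $Y=x^{3/2}$, together with Lemma~\ref{weil}.
We omit factors $(x|n|)^\epsilon$. The sum over $m$ is
$$\ll c^{1/2}\sum_m m^{-1/2}(m,c_1)^{1/2}(1+m/x^{1/2})^{-2}\ll x^{3/4}.$$
The term $l=n$ differs from $\frac{a(n)}nS_\ca(0,0;c)$ by $O(cY^{-1/2})$,
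because $V(n/Y)-1\ll\min(1,n/Y)$. The other terms with $l\le y$ contribute
$O(y^{1/2})$ to the sum in the statement, because
$\sum_{c_1\le2x}(n-l,c_1)/c_1\ll1$. For each $c$, the other terms with $l>y$
contribute
$$\ll\frac1c\sum_{\delta\mid c_1}\delta
\sum_{\substack{y<l\le Y\\l\equiv n\ (\delta)}}l^{-1/2}
\ll y^{-1/2}+x^{-1/4}.$$
This proves the estimate. The last assertion follows on taking $y=x$.
\end{proof}

\section{Spectral expansions}

After three lemmas we prove an expansion containing a free parameter $Q$.
Different choices of $Q$ give the pointwise decomposition, the pointwise
bound and the mean square.

\medskip\noindent{\bf Kuznetsov's formula.}
We write $\int du$ for summation and integration over the following forms $u$
of level $N$ and character $\chi$:
\begin{itemize}
\item an orthonormal basis of Maass cusp forms, with eigenvalues
$\frac14+r_u^2$;
\item the Eisenstein series $E_\cc(z,\frac12+ir)$, with $r_u=r\in\mathbb R$
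and measure $dr/4\pi$;
\item orthonormal bases of holomorphic cusp forms of weights $k=2,4,\dots$,
with $ir_u=(k-1)/2$.
\end{itemize}
Define $\rho_{u,\ca}(m)$, for $m\ne0$, by requiring the $m$-th Fourier term
of $u|\sigma_\ca$ to be
$$\rho_{u,\ca}(m)\sqrt{y\cosh\pi r_u}\,K_{ir_u}(2\pi|m|y)e(mx)
\quad\text{or}\quad
\rho_{u,\ca}(m)\frac{\pi(4\pi m)^{(k-1)/2}}{\sqrt{\Gamma(k)}}e(mz)$$
in the non-holomorphic and holomorphic cases respectively. Put
$\rho_u=\rho_{u,\infty}$.

Finitely many Maass cusp forms have $ir_u=\eta>0$. We call these forms, and
the points $s=\frac12+\eta$, \emph{exceptional}, and we take
$\epsilon<\eta/2$ for each of them. By \cite{KS}, $\eta\le7/64$, and each
Maass cusp form satisfies $\rho_u(n)\ll_u|n|^{7/64+\epsilon}$.

From now on a superscript $\pm$ is the sign of $n$. Let $m\ge1$, and let
$\varphi$ be smooth on $(0,\infty)$ with $\varphi(0)=\varphi'(0)=0$ and
$\varphi^{(j)}(x)\ll(1+x)^{-3}$ for $j\le3$. Kuznetsov's formula
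(\cite{Ku,DI}, \cite[\S4]{Dr}; we use the constants of \cite[Theorem 2.3]{T})
states that
\begin{equation}\label{kuz}
\sum_c\frac{S_\ca(m,n;c)}c\,\varphi\Big(\frac{4\pi\sqrt{m|n|}}c\Big)
=\int\overline{\rho_{u,\ca}(m)}\rho_u(n)
\int_0^\infty\mathcal B_u^\pm(x)\varphi(x)\frac{dx}x\,du,
\end{equation}
where, with $r=r_u$,
$$\mathcal B^+_u=\frac{\pi i}{2\sinh\pi r}(J_{2ir}-J_{-2ir}),\qquad
\mathcal B^-_u=2\cosh(\pi r)K_{2ir}.$$
Put
$$G^+(v,u)=\cos(\pi v)\Gamma(v\pm ir_u),\qquad
G^-(v,u)=\cosh(\pi r_u)\Gamma(v\pm ir_u).$$
In weight $k$ this means
$G^+(v,u)=\pi i^k\Gamma(\frac{k-1}2+v)/\Gamma(\frac{k+1}2-v)$ and $G^-=0$. By
\cite[6.561.14, 6.561.16]{GR} we have, with absolute convergence,
\begin{equation}\label{mellinB}
\int_0^\infty\mathcal B^\pm_u(x)(x/2)^{2v}\frac{dx}x=\tfrac12G^\pm(v,u)
\qquad(\re v=\tfrac15).
\end{equation}

We order the spectrum by
$$\CC(u,t)=(1+|r_u-t|)(1+|r_u+t|),\qquad \FF(t,X)=\{u:\CC(u,t)\le X\}.$$
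Note that $\CC(u,t)$ is even in $t$ and that
$\CC(u,t')\le\CC(u,t)(1+|t-t'|)^2$. For bounded $\re v$, and $v$ at a fixed
distance from the poles, Stirling's formula gives, uniformly in $u$,
\begin{equation}\label{stir}
G^\pm(v,u)\ll\CC(u,\im v)^{\re v-1/2}.
\end{equation}

\medskip\noindent{\bf Fourier coefficients.}
We need mean value estimates on short spectral intervals, of the type in
\cite{J}. We include a proof that covers our level and character.

\begin{lem}\label{sieve}
For $X,M\ge1$, real $t$ and complex $\lambda_m$,
\begin{align}
\int_{\FF(t,X)}\Big|\sum_{0<|m|\le M}\lambda_m\rho_{u,\ca}(m)\Big|^2du
&\ll(X+M)^{1+\epsilon}\sum|\lambda_m|^2,\label{ls}\\
\int_{\FF(t,X)}|\rho_u(n)|^2du&\ll(X+|n|^{1/2})^{1+\epsilon}.\label{mv}
\end{align}
\end{lem}
\begin{proof}
We may assume that all $m$ have the same sign. Enlarging $X$, we may also
assume that $X$ is large, $M\le X$ and $|n|\le X^2$. Put $T=|t|$. The family
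is empty unless $T\le X$.

Over the family $|r_u|\le R$, the two integrals are
$\ll M^\epsilon(R^2+M)\sum|\lambda_m|^2$ and
$\ll R^2+(R|n|)^\epsilon|n|^{1/2}$ respectively
\cite[Theorem 2.6, Lemma 2.7]{T}. Since $|r_u|\le T+X^{1/2}$ on $\FF(t,X)$,
this settles the case $T\le X^{1/2+\epsilon}$.

Otherwise every member of $\FF(t,X)$ has real $r_u$, with
$||r_u|-T|\le X/T$. Put $\Delta=X^{1+\epsilon}/T$, so that
$X^\epsilon\le\Delta\le TX^{-\epsilon}$, and set
$$h(r)=\frac{r^2+1/4}{T^2}
\Big(e^{-(r-T)^2/\Delta^2}+e^{-(r+T)^2/\Delta^2}\Big).$$
This function is positive on $\mathbb R$, is $\gg1$ on the family, and is
$O(X^{-A})$ at exceptional parameters. For $mm'>0$, the first form of
Kuznetsov's formula (\cite[Theorem 16.3]{IK}; see \cite{Pr} for characters)
evaluates the integral of $h(r_u)\overline{\rho_{u,\ca}(m)}\rho_{u,\ca}(m')$
over the non-holomorphic $u$ as
$$\frac{\delta_{mm'}}{\pi^2}\int_{\mathbb R} r\tanh(\pi r)h(r)dr
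+\sum_c\frac{S_{\ca\ca}(m,m';c)}c\,
\check h\Big(\frac{4\pi\sqrt{mm'}}c\Big).$$
Here $S_{\ca\ca}$ is the Kloosterman sum of
$\sigma_\ca^{-1}\Gamma\sigma_\ca$. Its moduli satisfy $c\ge1$, and trivially
$\sum_{c\le y}|S_{\ca\ca}(m,m';c)|\ll y^2$. The transform is
\begin{align*}
\check h(x)&=\frac{2i}\pi\int_{\mathbb R}J_{2ir}(x)
\frac{rh(r)}{\cosh\pi r}dr\\
&=\frac2{\pi^2}\int_{\mathbb R}\cos(x\cosh\xi)
\int_{\mathbb R}r\tanh(\pi r)h(r)e^{2ir\xi}dr\,d\xi.
\end{align*}
The diagonal term is $O(T\Delta)=O(X^{1+\epsilon})$. Substituting
$\pm r=T+\Delta r'$ in the two Gaussians gives
$$\check h(x)=T\Delta\int_{\mathbb R}\cos(x\cosh\xi)e^{2iT\xi}
\phi(\Delta\xi)d\xi,$$
where $\phi$ stays in a bounded subset of the Schwartz space. The second
derivative test gives $\check h(x)\ll T\Delta x^{-1/2}$ for all $x>0$.

Suppose that $x\le4\pi X$, and truncate the integral smoothly at
$|\Delta\xi|\le X^{\epsilon/2}$. As a function of $\Delta\xi$, the phase
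$2T\xi\pm x\cosh\xi$ then has first derivative
$\asymp T/\Delta\ge X^\epsilon$ and higher derivatives $O(T/\Delta)$.
Integration by parts gives $\check h(x)\ll X^{-A}$. For $x\le1$ we also have
$\check h(x)\ll x^2X^{O(1)}$: move the first integral for $\check h$ to
$\im r=-1$, which is allowed since $h(-i/2)=0$. Hence
$\check h(x)\ll x^{3/2}X^{-A}$ for all $x\le4\pi X$.

It follows that the Kloosterman terms are negligible in \eqref{ls}. In
\eqref{mv} only $c\le|n|/X$ matters, and by Lemma~\ref{weil} these terms
contribute
\[\ll T\Delta|n|^{-1/2}\sum_{c\le|n|/X}(n,c)^{1/2}c^\epsilon
\ll X^{O(\epsilon)}|n|^{1/2}.\qedhere\]
\end{proof}

\medskip\noindent{\bf Rankin--Selberg series.}
For $\sigma>3/2$ put
$$R_\ca(s,u)=\sum_{m\ge1}a_\ca(m)\overline{\rho_{u,\ca}(m)}\,m^{-s-1/2}.$$
Let $\gamma_u(s)=\Gamma(s+\frac12\pm ir_u)$ for non-holomorphic $u$, and
$\gamma_u(s)=\Gamma(s+\frac k2)\Gamma(s+\frac k2-1)$ in weight $k$. From the
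definitions,
\begin{equation}\label{even}
G^\pm(\nu,u)/\gamma_u(s)\quad\text{is invariant under }s\mapsto1-s.
\end{equation}

Consider the functions $\Psi$ on $(\mathbb Z/N)^2$ such that
$\Psi(\bv\gamma)=\bar\chi(\gamma)\Psi(\bv)$ for $\gamma\in\Gamma$. This space
is preserved by the transform
$\hat\Psi(\bv)=N^{-1}\sum_{\bv'}\Psi(\bv')e(\det(\bv,\bv')/N)$. For even
$\kappa$ set
$$E^\kappa_\Psi(z,s)=\frac12\sum_{\bv\in\mathbb Z^2\setminus0}
\frac{\Psi(\bv)\,y^s}{(v_1z+v_2)^\kappa|v_1z+v_2|^{2s-\kappa}}.$$
By Poisson summation, $(N/\pi)^s\Gamma(s)E^0_\Psi(z,s)$ is invariant under
$(s,\Psi)\mapsto(1-s,\hat\Psi)$. It has at most simple poles at $s=0,1$, with
constant residues. Applying the raising and lowering operators, we see that
for $\kappa\ne0$ the function $(N/\pi)^s\Gamma(s+|\kappa|/2)E^\kappa_\Psi$ is
entire and has the same invariance.

Integrate it against $yf\bar u$ with $\kappa=-2$ or, in weight $k$, against
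$y^{1+k/2}f\bar u$ with $\kappa=k-2$. Write $\bv=\pm j\bv_\cb\gamma$ and
unfold, using \cite[6.621.3]{GR} in the first case. Nonsingular cusps do not
occur, since $\Psi$ vanishes on their vectors. Up to a factor depending only
on $u$, the result is
$$\Lambda_\Psi(s,u)=\Big(\frac N{4\pi^2}\Big)^s\gamma_u(s)D_\Psi(s,u),
\quad D_\Psi(s,u)=\sum_\cb N_\cb^sR_\cb(s,u)
\sum_{j\ge1}\frac{\Psi(j\bv_\cb)}{j^{2s}}.$$
Thus $\Lambda_\Psi$ is entire and bounded in vertical strips, apart from
possible simple poles at $0$ and $1$ when $k=2$, and
\begin{equation}\label{rsfe}
\Lambda_\Psi(s,u)=\Lambda_{\hat\Psi}(1-s,u).
\end{equation}
Since $\Psi_\ca(\bv_\cb)=\delta_{\ca\cb}$, M\"obius inversion gives
\begin{equation}\label{inv}
R_\ca(s,u)=N_\ca^{-s}\sum_{b\in(\mathbb Z/N)^\times}
\Big(\sum_{\delta\equiv b\ (N)}\frac{\mu(\delta)}{\delta^{2s}}\Big)
D_{\Psi_\ca(b\,\cdot)}(s,u).
\end{equation}
The inner sums do not depend on $u$, and they are linear combinations of
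reciprocals of Dirichlet $L$-functions at $2s$. So they are meromorphic on
$\mathbb C$, holomorphic for $\sigma\ge\frac12$, and bounded for
$\sigma\ge\frac12+\epsilon$. This continues $R_\ca$ to $\mathbb C$.

The next lemma uses the drop of the conductor when $|r_u|$ is near $|t|$, as
in \cite{DI2}.

\begin{lem}\label{moment}
For bounded $\sigma$, and $s$ at a fixed distance from $0$ and $1$, we have
$\int_{\FF(t,X)}|D_\Psi(s,u)|^2du\ll X^{O(1)}$. For
$\sigma=\frac12+\epsilon$,
$$\int_{\FF(t,X)}|R_\ca(s,u)|^2du\ll X^{1+O(\epsilon)}.$$
\end{lem}
\begin{proof}
By \eqref{rsfe}, for large $B$,
$$\Lambda_\Psi(s,u)=\frac1{2\pi i}\int_{(B)}
\big(\Lambda_\Psi(s+v,u)+\Lambda_{\hat\Psi}(1-s+v,u)\big)e^{v^2}\frac{dv}v.$$
For the finitely many $u$ of weight $2$ there are also polar terms, which are
$O(1)$ after division by $\gamma_u(s)$. For $s'=s+v$ or $s'=1-s+v$, with
$\frac12\le\re s'\ll1$, Stirling's formula gives
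$$\gamma_u(s')/\gamma_u(s)\ll\CC(u,t)^{\re s'-\sigma}e^{O(|v|)}.$$
Expanding the Dirichlet series and applying \eqref{ls} term by term proves
the first claim.

For the second claim it suffices, by \eqref{inv}, to treat $D_\Psi$. Take
$B=2$ and split each series $R_\cb$ at $m=X$. Move the part with $m\le X$ to
$\re v=2\epsilon$, where $\re s'\ge\frac12+\epsilon$ and the sums over $j$
are bounded. By \eqref{ls}, this part has norm $O(X^{1/2+O(\epsilon)})$ in
$L^2(\FF(t,X))$. On $\re v=2$, the terms $M<m\le2M$ with $M\ge X$ have norm
$O(X^2M^{-3/2+O(\epsilon)})$. Summing over dyadic $M$ completes the proof.
\end{proof}

\medskip\noindent{\bf The spectral weights.}
For admissible $V$ and $Q\ge1$ define
\begin{align*}
\Omega_Q^\pm(\nu,r)&=-\int_0^1V'(y)\;
{}_2F_1\Big(\nu+ir,\nu-ir;1;\pm\frac yQ\Big)dy,\\
h^\pm_Q(\nu,u)&=G^\pm(\nu,u)\,\Omega^\pm_Q(\nu,r_u).
\end{align*}
The function $\Omega^\pm_Q$ is entire in $(\nu,r)$, and it equals $1$ when
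$\nu^2+r^2=0$.

\begin{lem}\label{weights}
For $\re\nu>1/5$,
\begin{equation}\label{mb}
h_Q^\pm(\nu,u)=\frac1{2\pi i}\int_{(-1/5)}
Q^{\nu+v}\tilde w(\nu+v)G^\pm(-v,u)\,dv.
\end{equation}
Moreover, with $\CC=\CC(u,t)$, the following bounds hold.
\begin{enumerate}
\item[(i)] If $\frac12+\epsilon\le\sigma\le2$ and $s$ has distance at least
$\epsilon$ from the exceptional points, then
$h^\pm_Q(\nu,u)\ll Q^{\sigma-1/2}\CC^{-1/2+\epsilon}$.
\item[(ii)] If $\sigma$ lies in a bounded interval and
$\CC\ge C_0(Q+|t|)^{1+\epsilon}$, then $h^\pm_Q(\nu,u)\ll\CC^{-A}$. Here
$C_0$ depends only on $A$, $\epsilon$ and the interval.
\end{enumerate}
\end{lem}
\begin{proof}
Put $v'=\nu+v$ and move the integral to $\re v'=-J-\frac12$, with
$J\in\mathbb N$. Integration by parts gives $g(v')\ll y_0^J|v'|^{-A}$ there.
For fixed $\nu$ and $u$, the rest of the integrand is $O(|v'|^{O(1)})$
uniformly in $J$, because
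$\Gamma(v')/\Gamma(1-v')=\pi/(\sin(\pi v')\Gamma(1-v')^2)$. So the shifted
integral tends to $0$ as $J\to\infty$. Since
$$G^\pm(\nu+j,u)=(\mp1)^j(\nu+ir_u)_j(\nu-ir_u)_j\,G^\pm(\nu,u),$$
the residues at $v'=-j$ add up to
$$G^\pm(\nu,u)\sum_{j\ge0}\frac{(\nu+ir_u)_j(\nu-ir_u)_j}{j!^2}
\Big(\frac{\pm1}Q\Big)^jg(-j)=h^\pm_Q(\nu,u).$$

(i) Move the line in \eqref{mb} to $\re v=-\epsilon/2$. The resulting formula
extends to $\re\nu>\epsilon/2$, and \eqref{stir} bounds the integral as
claimed. A pole is crossed only for exceptional $u$, at $v=-\eta$. Its
residue is $O(|Q^{\nu-\eta}\tilde w(\nu-\eta)|)$. This is acceptable, since
$\CC\asymp(1+|t|)^2$ for these $u$.

(ii) Let $H=\min(|r_u-t|,|r_u+t|)$. From $\CC\le(1+H)(1+H+2|t|)$ we get
$H\gg\CC^{\epsilon/2}$. Fix a large $B$ and consider the rectangle
$$-\tfrac15\le\re v\le B,\qquad|\im v+t|\le H/2.$$
If $C_0$ is large, it has distance at least $1$ from the poles of
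$G^\pm(-v,u)$. Indeed, for real $r_u$ these poles have $\im v=\pm r_u$. For
the other $u$ they are real, and either they all exceed $B+1$, or
$|t|\ge H-B-1$.

In \eqref{mb}, replace the left side of the rectangle by its other three
sides. As a function of $\nu$, the new integral is holomorphic for
$\re\nu>-B$ and $\im\nu$ within $1$ of $t$, so it represents $h^\pm_Q$ there.
By \eqref{stir}, the right side of the rectangle contributes
$O(Q^{B+\re\nu}\CC^{-B-1/2})$. This is $O(\CC^{-A})$ for large $B$, because
$Q\le\CC^{1/(1+\epsilon)}$. On the rest of the contour $|\im(\nu+v)|\ge H/2$,
and the rapid decay of $\tilde w$ gives the same bound.
\end{proof}

\medskip\noindent{\bf The decomposition.}
For $\sigma\ne\frac12$ set
\begin{equation}\label{Sp}
\Sp^Q_\ca(n,s)=-\frac{(4\pi^2|n|)^{-\nu}}2
\int G^\pm(\nu,u)\,\Omega^\pm_Q(\nu,r_u)\,\rho_u(n)R_\ca(s,u)\,du.
\end{equation}
By Lemmas \ref{sieve}, \ref{moment} and \ref{weights}(ii), the part with
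$|r_u|\ge R$ is $O_{n,Q}(R^{-A})$ as $R\to\infty$. This holds locally
uniformly in $s\in\mathbb C$, off the poles of the coefficients in
\eqref{inv}. For non-holomorphic $u$ we have
$\Gamma(\nu\pm ir_u)=\gamma_u(s)/(\nu^2+r_u^2)$, so the only poles of the
integrand which move with $r_u$ are at $\nu=\pm ir_u$. Hence $\Sp^Q_\ca$ is
meromorphic on each side of the critical line.

\begin{prop}\label{general}
For $Q\ge1$, the function $Z_\ca(n,s)$ is continued meromorphically to
$\sigma>\frac12$ by
\begin{equation}\label{gen}
Z_\ca(n,s)=\sum_{1\le l<|n|/Q}\frac{a(l)}lV\Big(\frac{lQ}{|n|}\Big)
\psi_\ca(n-l,s)+\Sp^Q_\ca(n,s).
\end{equation}
\end{prop}
\begin{proof}
Let $\sigma$ be large. Take $Y=|n|/Q$ in Proposition~\ref{afe}, multiply by
$c^{-2s}$ and sum over $c$; all sums converge absolutely. The sum over $l$
gives the first term of \eqref{gen}. The sum over $m$ gives
$$-\sum_m\frac{a_\ca(m)}m(4\pi^2m|n|)^{-\nu}
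\sum_c\frac{S_\ca(m,n;c)}c\,\varphi\Big(\frac{4\pi\sqrt{m|n|}}c\Big),$$
where
$$\varphi(x)=\Big(\frac x2\Big)^{2\nu}w\Big(\frac{x^2}{4Q}\Big)
=\frac1{2\pi i}\int_{(-1/5)}Q^{\nu+v}\tilde w(\nu+v)
\Big(\frac x2\Big)^{-2v}dv.$$
This function satisfies the conditions for \eqref{kuz}, and it does not
depend on $m$. By \eqref{mellinB} and \eqref{mb}, its transform is
$\frac12h_Q^\pm(\nu,u)$. Lemmas \ref{sieve} and \ref{weights} allow us to sum
over $m$ under the spectral integral, which yields $\Sp^Q_\ca(n,s)$. Since
$l<|n|$ in \eqref{gen}, the first term there is holomorphic for
$\sigma>\frac12$.
\end{proof}

To cross the critical line, let
$R_{\ca\cc}(s,r)=\sqrt{\cosh\pi r}\,R_\ca(s,E_\cc(\cdot,\frac12+ir))$. The
conjugate of $E_\cc(z,\frac12+ir)$ is the Eisenstein series for $\bar\chi$ at
$\frac12-ir$. Hence the Rankin--Selberg integral continues $R_{\ca\cc}$
meromorphically to $\mathbb C^2$, with polar divisors $s=\text{const}$ and
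$r=\text{const}$. Put
$$P_\ca(n,s)=-(2\pi|n|)^{1-2s}\,\frac{\pi^{1-s}\Gamma(2s-1)}{\Gamma(1-s)}
\sum_\cc R_{\ca\cc}(s,i\nu)\,\psi_\cc(n,1-s).$$

\begin{thm}\label{main}
Let $n\ne0$, let $V$ be admissible and let $Q\ge|n|$. Then $Z_\ca(n,s)$ is
meromorphic on $\mathbb C$, and
$$Z_\ca(n,s)=\begin{cases}\Sp^Q_\ca(n,s)&\text{if }\sigma>\frac12,\\
\Sp^Q_\ca(n,s)+P_\ca(n,s)&\text{if }\sigma<\frac12.\end{cases}$$
For $\sigma=\frac12$ and $t\ne0$, the formula holds with a principal value in
the continuous spectrum and with the term $\frac12P_\ca(n,s)$. In particular,
for primitive $\chi$ and $\sigma>\frac12$,
$$L(n,\chi;s)=-\frac{N^{2s}L(\bar\chi,2s)}{2W(\bar\chi)(4\pi^2|n|)^{\nu}}
\int G^\pm(\nu,u)\,\Omega^\pm_{|n|}(\nu,r_u)\,\rho_u(n)R_\infty(s,u)\,du.$$
\end{thm}
\begin{proof}
For $Q\ge|n|$ the sum over $l$ in \eqref{gen} is empty. This proves the case
$\sigma>\frac12$ and, with \eqref{LZ}, the last formula.

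The discrete part of the integral in \eqref{Sp} is meromorphic on
$\mathbb C$. The continuous part is
$\frac1{4\pi}\int_{\mathbb R}K(s,r)(\nu^2+r^2)^{-1}dr$, with
$$K(s,r)=\omega^\pm\,\Omega^\pm_Q(\nu,r)\,\Gamma(\nu+1\pm ir)\,
\frac{2\pi^{1/2+ir}|n|^{ir}}{\Gamma(\frac12+ir)}
\sum_\cc\psi_\cc(n,\tfrac12+ir)R_{\ca\cc}(s,r),$$
where $\omega^+=\cos(\pi\nu)/\cosh(\pi r)$ and $\omega^-=1$. The function $K$
is holomorphic near $\{\sigma=\frac12\}\times\mathbb R$. It is even in $r$,
by the functional equation of the Eisenstein series and the unitarity of the
scattering matrix. For small $\re\nu>0$,
$$\int_{\mathbb R}\frac{K(s,r)}{\nu^2+r^2}dr=
\int_{\mathbb R}\frac{K(s,r)-K(s,i\nu)}{\nu^2+r^2}dr
+\frac\pi\nu K(s,i\nu),$$
and the integral on the right is holomorphic across $\re\nu=0$. Now
$\int_{\mathbb R}(\nu^2+r^2)^{-1}dr$ equals $-\pi/\nu$ for $\re\nu<0$, and it
has principal value $0$ for $\re\nu=0$, $\nu\ne0$. So the continuous part
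acquires the term $K(s,i\nu)/2\nu$ on the left of the line, and half of that
on the line. At $r=i\nu$ we have $\omega^\pm=\Omega^\pm_Q=1$ and
$\Gamma(\nu+1\pm ir)=2\nu\Gamma(2s-1)$. Multiplying by
$-\frac12(4\pi^2|n|)^{-\nu}$ gives $P_\ca(n,s)$.
\end{proof}

By the theorem and Proposition~\ref{short}, the poles of $Z^\circ_\ca(n,s)$
in $\sigma>\frac12$ are simple and lie at exceptional points, with
\begin{equation}\label{res}
\operatorname*{Res}_{s=1/2+\eta}Z^\circ_\ca(n,s)
\ll|n|^{-\eta}\sum_{ir_u=\eta}|\rho_u(n)|.
\end{equation}

\medskip\noindent{\bf Bounds.}
Recall that $\alpha(\sigma)=\max(0,(7-8\sigma)/12)$.

\begin{thm}\label{bound}
If $\sigma\ge\frac12+\epsilon$ and $s$ has distance at least $\epsilon$ from
the exceptional points, then, uniformly in $n$ and $s$,
$$Z_\ca^\circ(n,s)=Z_\ca(n,s)-\frac{a(n)}n\psi_\ca(0,s)
\ll(|n|+t^2)^{\alpha(\sigma)+\epsilon}.$$
In particular, \eqref{introbound} holds for primitive $\chi$.
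\end{thm}
\begin{proof}
First let $\sigma=\frac12+\epsilon$, and take $Q=\q^{1/2}$ in \eqref{gen}. By
\eqref{psi}, the sum over $l$ is
$\ll|n|^{O(\epsilon)}(|n|/Q)^{1/2}\ll\q^{1/4+O(\epsilon)}$. Split the
spectrum into the ranges $X/2<\CC(u,t)\le X$. By Lemma~\ref{weights}(ii),
only those with $X\ll Q^{1+\epsilon}$ matter. By Cauchy--Schwarz,
Lemma~\ref{weights}(i), \eqref{mv} and Lemma~\ref{moment}, each of these
contributes
$$\ll Q^{O(\epsilon)}X^{-1/2}\,(X+|n|^{1/2})^{1/2}\,X^{1/2}
\ll\q^{1/4+O(\epsilon)}.$$
The term $\frac{a(n)}n\psi_\ca(0,s)$ satisfies the same bound, by
\eqref{psi}.

For $\sigma\ge\frac78+\epsilon$ we use Proposition~\ref{short}. Between the
two lines, the function
$$Z^\circ_\ca(n,s)\prod_\eta\frac{s-\frac12-\eta}{s+1}$$
is holomorphic. It has polynomial growth by \eqref{gen} and the three lemmas
of this section. Since $|s+|n|^{1/2}|\asymp\q^{1/2}$ there, Rademacher's form
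of the Phragm\'en--Lindel\"of principle \cite{R} interpolates linearly
between the exponents $\frac14$ and $0$.

The last assertion follows from \eqref{LZ}. For large $\sigma$ the factor
$N^{2s}$ is harmless, since all the moduli at $\infty$ are multiples of $N$.
\end{proof}

On average over $n$ we get the exact size in the whole half-plane.

\begin{thm}\label{meansq}
Fix $\sigma>\frac12$. There is a $\delta>0$ such that, for either sign,
$$\sum_{1\le\pm n\le M}|Z^\circ_\ca(n,s)|^2
=\mathcal A_\ca(\sigma)M+O_\sigma(M^{1-\delta}),$$
uniformly for $|t|\le M$ and $s$ at a fixed distance from the exceptional
points. Here
$$\mathcal A_\ca(\sigma)=\sum_cc^{-4\sigma}\sum_\gamma|L(f,1;-d/c)|^2$$
is finite and positive.
\end{thm}
\begin{proof}
The series converges by Proposition~\ref{afe}. It is positive because the
periods of $f$ do not all vanish. Let $\|\cdot\|$ be the $\ell^2$-norm over
$1\le\pm n\le M$. We first show that
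\begin{equation}\label{l2}
\|Z^\circ_\ca(n,s)\|\ll(M+|t|)^{1/2+O(\epsilon)}
\qquad(s=\tfrac12+\epsilon+it,\ t\in\mathbb R).
\end{equation}

Take $Q=1+|t|$ in \eqref{gen}, so that the spectral weights do not depend on
$n$. On each range $X/2<\CC(u,t)\le X$, Lemmas \ref{moment} and \ref{weights}
give $\int|h^\pm_QR_\ca|^2du\ll(QX)^{O(\epsilon)}$, and this improves to
$O(X^{-A})$ unless $X\ll Q^{1+\epsilon}$. The dual form of \eqref{ls}
therefore gives $\|\Sp^Q_\ca\|\ll(M+Q)^{1/2+O(\epsilon)}$.

Let $\psi^\flat(m)$ be $\psi_\ca(m,s)$ for $0<|m|\le2M$, and $0$ otherwise.
The sum over $l$ in \eqref{gen} equals
$$\frac1{2\pi i}\int_{(\epsilon)}\tilde V(v)\Big(\frac{|n|}Q\Big)^v
\sum_{l\le M}\frac{a(l)}{l^{1+v}}\psi^\flat(n-l)\,dv.$$
By \eqref{wilton}, $\sum_{l\le M}a(l)l^{-1-v}e(lx)\ll1+|v|$ uniformly in $x$.
So, by Parseval's identity and \eqref{psi}, the inner convolution has norm
$O((1+|v|)M^{1/2+\epsilon})$. Finally,
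$\|\frac{a(n)}n\psi_\ca(0,s)\|\ll M^\epsilon(1+|t|)^{1/2}$. This proves
\eqref{l2}.

Now let $s$ be as in the theorem, and take $\epsilon$ small in terms of
$\sigma$. Choose an admissible $V$ equal to $1$ near $0$, put $C=M^{1/4}$,
and consider
$$\sum_c\frac{S^\circ_\ca(n;c)}{c^{2s}}V\Big(\frac{c^2}{C^2}\Big)
=\frac1{2\pi i}\int_{(1)}Z^\circ_\ca(n,s+v)\tilde V(v)C^{2v}dv.$$
Move the line to $\re(s+v)=\frac12+\epsilon$. The pole at $v=0$ gives
$Z^\circ_\ca(n,s)$. By \eqref{l2}, the new integral has norm
$O(M^{1/2+O(\epsilon)}C^{1-2\sigma})$. By \eqref{res} and the Rankin--Selberg
bound $\sum_{0<|n|\le y}|\rho_u(n)|^2\ll_uy$, an exceptional pole contributes
a term of norm $O(M^{1/2-\eta}C^{2\eta+1-2\sigma})$, which is smaller.
Replacing $S^\circ_\ca$ by $S^*_\ca$ on the left costs $O(CM^\epsilon)$ in
norm.

The left side is now a trigonometric polynomial in $n$. Its frequencies $d/c$
are distinct modulo $1$ and have denominators at most $C$. By the
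Montgomery--Vaughan mean value theorem \cite{MV}, its squared norm is
$$(M+O(C^2))\big(\mathcal A_\ca(\sigma)+O(C^{2-4\sigma+\epsilon})\big).$$
The theorem follows.
\end{proof}

\noindent{\bf Remark.} As $Q\to\infty$, the factor $\Omega^\pm_Q$ tends to
$1$ term by term, while the value of \eqref{Sp} stays constant from $Q=|n|$
on. Nevertheless, no rapidly decreasing weight works for all $n$ at once. Fix
a regular point $s$ with $\sigma>\frac12$, and suppose that
$|n|^\nu Z^\circ_\ca(n,s)=\int\beta(u)\rho_u(n)du$ for all $n$ of one sign,
where $\int|\beta(u)|^2(1+|r_u|)^3du<\infty$. By \eqref{ls}, the right side
has norm $O(M^{1/2+\epsilon})$. By Theorem~\ref{meansq}, the left side has
norm $\gg M^\sigma$, a contradiction.

\medskip
Theorem~\ref{bound} and \eqref{psi} give
$Z_\ca(n,s)\ll_n|t|^{1/2+\epsilon}$ for $\sigma\ge\frac12+\epsilon$ and
$|t|\ge1$. The exponent $\frac12$ cannot be lowered, because of the term that
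we subtracted.

\begin{prop}\label{sharp}
Suppose that $\ca=0$, or that $\ca=\infty$ and $\chi$ is principal. Fix $n$
with $a(n)\ne0$, and a non-exceptional $\sigma\in(\frac12,\frac34)$. Then
$Z_\ca(n,\sigma+it)$ is not $o(|t|^{3/2-2\sigma})$ as $|t|\to\infty$.
\end{prop}
\begin{proof}
Let $b(c)=S^*_\ca(n;c)/c$. In both cases $|S_\ca(0,0;c)|$ is Euler's function
of $c_1$, for all $c_1$ in an arithmetic progression. So
Proposition~\ref{short} and Cauchy--Schwarz give
$\sum_{C\le c\le2C}|b(c)|^2\gg C$ for large $C$.

Take a nonzero $\phi\in C_c^\infty(-\frac1{10},\frac1{10})$ with
$\int\phi=0$, and put $\hat\phi(v)=\int\phi(y)e^{vy}dy$. Then
$$F(x):=\sum_cb(c)\,\phi\Big(C\log\frac cx\Big)
=\frac1{2\pi iC}\int_{(2)}Z_\ca\Big(n,\frac{1+v}2\Big)
\hat\phi\Big(\frac vC\Big)x^vdv.$$
On $[C/2,3C]$ the terms of the sum have disjoint supports, so
$\int_{C/2}^{3C}|F|^2dx/x\gg1$. Move the line to $\re v=2\sigma-1$. As
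$\hat\phi(0)=0$, the poles contribute $O(1/C)$ to $F(x)$ on this interval.
Let $F_1$ be the new integral. If the assertion were false, Plancherel's
theorem would give
$\int_0^\infty|F_1|^2x^{2-4\sigma}dx/x=o(C^{2-4\sigma})$. This would imply
$\int_{C/2}^{3C}|F|^2dx/x=o(1)$, a contradiction.
\end{proof}

Next we turn to the left half-plane. The identity in the following corollary
is a form of O'Sullivan's functional equation \cite{O}.

\begin{cor}\label{left}
Let $\chi$ be primitive, and put
$P(n,s)=N^{2s}L(\bar\chi,2s)P_\infty(n,s)/W(\bar\chi)$. Then
$$L(n,\chi;s)=P(n,s)+N^{1-s}|n|^{1-2s}L(\chi,2-2s)Z_0(n,1-s).$$
If $-A\le\sigma\le\frac12-\epsilon$ and $1-s$ has distance at least
$\epsilon$ from the exceptional points, then
$$L(n,\chi;s)=P(n,s)+\frac{a(n)}{|n|^{2s}}L(\chi,1-2s)
+O\big(|n|^{1-2\sigma}\q^{\alpha(1-\sigma)+\epsilon}\big).$$
For fixed $s$ with $\sigma<\frac12$, outside a discrete set,
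$L(n,\chi;s)\ll_s|n|^{1-2\sigma+\alpha(1-\sigma)+\epsilon}$.
\end{cor}
\begin{proof}
Let $\sigma<\frac12$ and $Q=|n|$. Write
$F_\nu(x)={}_2F_1(\nu+ir,\nu-ir;1;x)$. Euler's transformation gives
$F_\nu'(x)=(1-x)^{-2\nu}F'_{-\nu}(x)$. Since
$$\Omega^\pm_Q(\nu,r)=1+\int_0^1V(y)\,\frac d{dy}F_\nu(y/n)\,dy,$$
this factor is unchanged if we replace $\nu$ by $-\nu$ and $V(y)$ by the
admissible function $V^*(y)=(1-y/n)^{-2\nu}V(y)$.

As $\chi$ is primitive, $\hat\Psi_\infty=N^{-1}W(\bar\chi)\Psi_0$. Also
$D_{\Psi_\infty}=L(\bar\chi,2s)R_\infty$ and $D_{\Psi_0}=N^sL(\chi,2s)R_0$.
Hence \eqref{even} and \eqref{rsfe} give
$$\frac{N^{2s}L(\bar\chi,2s)}{W(\bar\chi)}\Sp^Q_\infty(n,s)
=N^{1-s}|n|^{1-2s}L(\chi,2-2s)\Sp^Q_0(n,1-s),$$
where the right side is formed with $V^*$. Applying Theorem~\ref{main} to
both sides proves the identity. The estimates follow from
Theorem~\ref{bound}, from $\psi_0(0,s)=N^{-s}L(\chi,2s-1)/L(\chi,2s)$, and
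from the bound $P(n,s)\ll_s|n|^{1-2\sigma+\epsilon}$ given by \eqref{psi}.
\end{proof}

Finally we evaluate the sum over the modulus with a sharp cut-off.

\begin{cor}\label{sums}
Let $\delta_\chi$ be $1$ if $\chi$ is principal, and $0$ otherwise. Uniformly
for $x\ge1$ and $n\ne0$,
$$\sum_{c\le x,\ N\mid c}\frac{S^*_\infty(n;c)}c
=\delta_\chi\,\frac{a(n)}n\,
\frac{2x}{\pi\operatorname{vol}(\Gamma\backslash\mathbb H)}
+O\big((x+|n|)^{1/4+\epsilon}\big).$$
\end{cor}
\begin{proof}
For $N\mid c$, the sum $S_\infty(0,0;c)$ is $\delta_\chi$ times Euler's
function of $c$. It produces the main term with an error $O(\log2x)$. It
remains to bound $\sum_{c\le x}S^\circ_\infty(n;c)/c$.

Replace the cut-off by a smooth function $U$, equal to $1$ on $[0,x]$ and to
$0$ beyond $x+x^{1/2}$, with $U^{(j)}\ll x^{-j/2}$. By
Proposition~\ref{short}, the error is $O(x^{1/4}(x|n|)^\epsilon)$. The
smoothed sum is
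$$\frac1{2\pi i}\int_{(2)}Z^\circ_\infty\Big(n,\frac{1+v}2\Big)\tilde U(v)dv,
\qquad \tilde U(v)\ll\frac{x^{\re v}}{|v|(1+|v|x^{-1/2})^{2}}.$$
Move the line to $\re v=2\epsilon$. By Theorem~\ref{bound}, the new integral
is $O((x+|n|)^{1/4+O(\epsilon)})$. By \eqref{res}, each exceptional pole
contributes
$O(x^{2\eta}|n|^{7/64-\eta+\epsilon})=O((x+|n|)^{7/32+\epsilon})$.
\end{proof}

\end{document}
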